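\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[The Structure Theorem for Graph Sparsifiers]{A Short Proof of the Structure Theorem\\ for Graph Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babecki, Steinerberger and Thomas showed that the weighted subgraphs of a graph $G$ sharing its first $k$ Laplacian eigenpairs are parametrized by positive semidefinite matrices subject to linear constraints. We prove their theorem in one paragraph. Instead of diagonalizing the unknown subgraph, we write its Laplacian in the eigenbasis of $G$. Each condition in the theorem can then be read off a single block matrix, and both inclusions are obtained at once.
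\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Definition}

\subsection{Motivation}
The aim of this note is to simplify the proof of the main result of Babecki, Steinerberger and Thomas \cite{BST}. They ask how the edges of a graph can be reweighted or deleted without disturbing its $k$ smallest Laplacian eigenvalues or the corresponding eigenvectors. Eigenvectors depend on edge weights in a complicated way, but the answer is a convex set with an explicit semidefinite description. This is their Structure Theorem, and it underlies their examples and their dimension counts.

The description involves only the eigenvectors of the original graph. We show that the proof needs no others.

\subsection{Isospectral Subgraphs}
Given real weights $w_{st}=w_{ts}$ on the pairs of distinct elements of $[n]$, their \emph{Laplacian} is the symmetric matrix with off-diagonal entries $-w_{st}$ and zero row sums. A weighted graph $G=([n],E,w)$ has $w_{st}>0$ on $E$ and $w_{st}=0$ off $E$. A \emph{subgraph} $\tilde G$ of $G$ is given by any weights $\tilde w$ that are non-negative on $E$ and zero off $E$. Its edges are the pairs of positive weight.

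Let $G$ be connected, and let $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_n$ be the eigenvalues of its Laplacian $L_G$. We fix corresponding orthonormal eigenvectors $\varphi_1,\dots,\varphi_n$, so that $\varphi_1$ is a multiple of the all-ones vector $\ones$. The matrix $\Phi=[\varphi_1\ \cdots\ \varphi_n]$ is orthogonal.

\begin{definition}[{\cite[Definition 1.1]{BST}}]\label{def:iso}
A subgraph of $G$ with Laplacian $L$ is \textbf{$k$-isospectral} to $G$ if
\begin{enumerate}
\item $L\varphi_i=\lambda_i\varphi_i$ for all $i\leq k$, and
\item $\lambda_1,\dots,\lambda_k$ are the $k$ smallest eigenvalues of $L$, counted with multiplicity.
\end{enumerate}
If it also omits an edge of $G$, it is a \textbf{$k$-sparsifier}. We write $\Sp_G(k)$ for the set of Laplacians of the $k$-isospectral subgraphs.
\end{definition}

As usual, $A\succeq B$ means that the symmetric matrix $A-B$ is positive semidefinite (psd), that is, it has no negative eigenvalue.

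\subsection{Summary of Results and Organization of Paper}
Section~\ref{sec:example} carries out the argument on the $4$-cycle. Section~\ref{sec:geometry} states the Structure Theorem in full, followed by a reformulation without auxiliary variables. The proofs are in Section~\ref{sec:proofs} and depend on nothing else in the paper beyond the definitions. Section~\ref{sec:conclusion} collects some remarks.

\subsection{Related Work}
The only earlier proof we know is the original one \cite[\S 7]{BST}; all references are to the arXiv version. It introduces the remaining eigenvectors $\Psi$ and eigenvalues $D$ of the subgraph, relates $\Psi$ to $\varphi_{k+1},\dots,\varphi_n$ by an orthogonal matrix $B$, and then eliminates $B$ and $D$ by describing the set of all products $BDB^\top$. It goes on to check that the resulting matrices are Laplacians, and ends with a separate step for the reverse inclusion. Our proof differs in three ways.
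\begin{enumerate}
\item The unknowns $\Psi$, $B$ and $D$ never appear. The parameter in the theorem is a submatrix of $\Phi^\top L\Phi$, shifted by a multiple of the identity.
\item We need no checks of rank, of positive semidefiniteness of $L$, of diagonal dominance, or of the absence of isolated vertices.
\item Every step is an equivalence, so there is no second inclusion to prove.
\end{enumerate}
The shift by $\lambda_k$ and the use of $L\ones=0$ are taken from \cite{BST}.

The gain is one of economy, and we claim no new linear algebra. Splitting off known eigenvectors as a diagonal block is the classical technique of deflation \cite[Chapter 5]{Parlett}, familiar also as the inductive step in the proof of the spectral theorem. General formulas for the Hermitian and psd solutions of linear matrix equations are due to Khatri and Mitra \cite{KM}. Bagheri, Cheung, Ortega and Wang \cite{BCOW} used Rayleigh quotients to show that the psd matrices with prescribed first eigenvectors form a convex cone.

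\section{A Concrete Example}\label{sec:example}

Let $G$ be the cycle with edges $12,23,34,14$ of weight $1$. Its eigenvalues are $0,2,2,4$, and we take $k=2$ and
\[
\Phi=\frac12\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&-1&1\\1&-1&1&-1\end{bmatrix}.
\]
The equation $L\varphi_2=2\varphi_2$ says that $\tilde w_{23}=\tilde w_{14}=1$, and it leaves $a=\tilde w_{12}$ and $b=\tilde w_{34}$ free. In the eigenbasis of $G$, the Laplacian becomes
\[
\Phi^\top L\Phi=
\left[\begin{array}{cc|cc}
0&0&0&0\\ 0&2&0&0\\ \hline 0&0&a+b&a-b\\ 0&0&a-b&a+b+2
\end{array}\right].
\]
Thus $0$ and $2$ are the two smallest eigenvalues exactly when the lower block has no eigenvalue below $2$, that is, when
\[
Y=\begin{bmatrix}a+b-2&a-b\\a-b&a+b\end{bmatrix}\succeq0 .
\]
This amounts to $a+b\geq2$ and $2ab\geq a+b$. So $\Sp_G(2)$ is the region where $a,b>0$ and $1/a+1/b\leq2$, and no edge can be deleted. We did not have to find the other two eigenvectors of $L$, which vary with $a$ and $b$.

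\section{The Geometry of $k$-Sparsifiers}\label{sec:geometry}

\subsection{Main Structure Theorem}
Split $\Phi=[\Phi_k\ \ \Phi_{>k}]$ after its $k$-th column, and put
\[
\Lambda_k=\diag(\lambda_1,\dots,\lambda_k),\qquad
F=\Phi_k\Lambda_k\Phi_k^\top+\lambda_k\Phi_{>k}\Phi_{>k}^\top .
\]
Let $\mathcal S^{n-k}_+$ be the cone of psd matrices of size $n-k$. If $k=n$, then $\Phi_{>k}$ and the matrix $Y$ below are empty.

\begin{theorem}[{\cite[Theorem 3.1]{BST}}]\label{thm:main}
For every connected weighted graph $G=([n],E,w)$, every orthonormal eigenbasis as above, and every $2\leq k\leq n$,
\[
\Sp_G(k)=\left\{L=F+\Phi_{>k}Y\Phi_{>k}^\top\ :\
\begin{array}{l}
Y\in\mathcal S^{n-k}_+,\\
L_{st}\leq0\ \text{ for } (s,t)\in E,\\
L_{st}=0\ \text{ for } s\neq t,\ (s,t)\notin E
\end{array}\right\}.
\]
Moreover, $L$ determines $Y$ through $Y=\Phi_{>k}^\top L\Phi_{>k}-\lambda_kI$.
\end{theorem}

\subsection{The Geometric Structure of $\Sp_G(k)$}
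The same block matrix gives a description directly in the edge weights. It consists of one matrix inequality and one linear equation.

\begin{corollary}\label{cor:weights}
A subgraph of $G$ with Laplacian $L$ is $k$-isospectral to $G$ if and only if
\[
L\succeq F\qquad\text{and}\qquad \tr(\Phi_k^\top L\Phi_k)=\lambda_1+\dots+\lambda_k .
\]
In particular, if $\lambda_k<\lambda_{k+1}$, then $\Sp_G(k)$ is the same for every eigenbasis.
\end{corollary}

The last assertion is \cite[Theorem 3.4]{BST}. For $k=2$, the inequality reads $L\succeq\lambda_2(I-\ones\ones^\top/n)$, which is the usual constraint in semidefinite programs for the algebraic connectivity; see for example \cite{SBXD}.

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:main}}
Let $L$ be any real symmetric $n\times n$ matrix. The equation $L\varphi_i=\lambda_i\varphi_i$ says that the $i$-th column of $\Phi^\top L\Phi$ is $\lambda_ie_i$, where $e_i$ is the $i$-th coordinate vector. By symmetry, prescribing the first $k$ columns also prescribes the first $k$ rows, and it leaves the remaining block free. Hence condition (1) of Definition~\ref{def:iso} holds if and only if, for some symmetric $Y$,
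\begin{equation}\label{eq:block}
\Phi^\top L\Phi=\begin{bmatrix}\Lambda_k&0\\0&\lambda_kI+Y\end{bmatrix},
\quad\text{that is,}\quad
L=F+\Phi_{>k}Y\Phi_{>k}^\top .
\tag{$*$}
\end{equation}
The lower block gives the formula for $Y$. The spectrum of such an $L$ consists of $\lambda_1,\dots,\lambda_k$ together with the eigenvalues of $Y$ increased by $\lambda_k$, so condition (2) holds if and only if $Y\succeq0$. Finally, such an $L$ has zero row sums because $L\varphi_1=0$, so it is the Laplacian of the weights $-L_{st}$. These weights define a subgraph of $G$ if and only if they are non-negative on $E$ and zero off $E$. \qed

\subsection*{Proof of Corollary \ref{cor:weights}}
Put $M=\Phi^\top(L-F)\Phi$. By Theorem~\ref{thm:main}, the subgraph is $k$-isospectral if and only if $M$ is psd and its first $k$ rows and columns vanish. The diagonal entries of a psd matrix are non-negative, and if one of them is zero then so are its row and column. The condition is therefore equivalent to $M\succeq0$ and $M_{11}+\dots+M_{kk}=0$. Since $M_{ii}=\varphi_i^\top L\varphi_i-\lambda_i$ for $i\leq k$, this is the first claim.

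For the second, let $P_\lambda$ be the orthogonal projection onto the $\lambda$-eigenspace of $L_G$. Then $F=\sum_\lambda\min(\lambda,\lambda_k)P_\lambda$. If $\lambda_k<\lambda_{k+1}$, we also have $\tr(\Phi_k^\top L\Phi_k)=\sum_{\lambda\leq\lambda_k}\tr(LP_\lambda)$. Neither expression involves a choice of basis. \qed

\section{Conclusion}\label{sec:conclusion}
We end with three remarks.

\medskip
\textbf{The Hypotheses.} The proof of Theorem~\ref{thm:main} requires no gap between $\lambda_k$ and $\lambda_{k+1}$. It also applies to $k=1$ and to disconnected graphs, provided that $\varphi_1$ is chosen to be constant.

\medskip
\textbf{The Reverse Inclusion.} The last step of the proof in \cite{BST} represents a given $k$-isospectral subgraph by a diagonal matrix $Y$. This is not always possible: $Y$ is determined by $L$, and in Section~\ref{sec:example} it fails to be diagonal whenever $a\neq b$. The slip is harmless, since the earlier part of that proof supplies the correct matrix $BDB^\top-\lambda_kI$. With \eqref{eq:block}, no choice has to be made.

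\medskip
\textbf{The Cube.} Applying the unknown Laplacian to the known eigenvectors also shortens another argument of \cite{BST}, namely that the cube graph on $\{0,1\}^d$ is its own only $(d+1)$-isospectral subgraph. The eigenspace of $\lambda_2=\dots=\lambda_{d+1}=2$ is spanned by the functions $f_\ell(v)=(-1)^{v_\ell}$. Among the edges at $v$, the function $f_\ell$ changes only across the edge $e$ in direction $\ell$, so $(Lf_\ell)(v)=2\tilde w_ef_\ell(v)$. The equations $Lf_\ell=2f_\ell$ therefore force every weight to equal $1$.

\end{document}
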